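\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Pm}{\mathbb{P}_{\mu}}
\newcommand{\Em}{\mathbb{E}_{\mu}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LR}{\mathrm{L}}
\newcommand{\GLR}{\mathrm{GL}}

\title{A short proof of the boundary crossing bound for the nonparametric
sequential generalized likelihood ratio test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shin, Ramdas and Rinaldo bounded the probability that a nonparametric
generalized likelihood ratio (GLR) statistic ever exceeds a given boundary
under a composite one-sided null. We give a short proof of their bound, with
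the same constants and in full generality. If the log GLR statistic is at
least $c$ on a convex set in the plane of time and partial sum, then the data
enter that set with probability at most $e^{-c}$. This follows by conditioning
on entry and applying Jensen's inequality. The bound is then obtained by
covering the rejection region with convex sets, one for each of its terms.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that independent observations $X_1,X_2,\dots$ with a common unknown
mean $\mu$ arrive one at a time, and that we know an upper bound on their
moment generating functions. Given $\mu_0\le\mu_1$, we would like to test
\[
H_0:\mu\le\mu_0\quad\text{vs.}\quad H_1:\mu>\mu_1
\]
without fixing a sample size in advance. The sequential GLR-like (SGLR-like)
test of Shin, Ramdas and Rinaldo~\cite{SRR} rejects as soon as a statistic
$\log\GLR_n(\mu_1,\mu_0)$ reaches a boundary $g(n)$. Its type-1 error is a
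boundary crossing probability over an infinite horizon. The main theorem of
that paper \cite[Theorem~1]{SRR} bounds this probability uniformly over the
null, and is used there to calibrate both tests and confidence sequences.

Bounds of this kind are usually proved by peeling, also called stitching,
which was used for confidence sequences by Darling and Robbins~\cite{DR}; see
Howard et al.~\cite{HRMS} for a modern treatment. One splits time into
geometric epochs, tunes an exponential supermartingale to each epoch, and
applies Ville's inequality. The closest short proof that we know is
Garivier's~\cite{Garivier}, which treats a single null mean with no separation
between the hypotheses. The proof in \cite[Appendix~B]{SRR} also covers the
composite null and separated alternatives, by comparing four stopping times.

In these two proofs the supermartingales are chosen in advance, and this choice
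creates work. One has to solve an equation for a tangent point of the rate
function in each epoch, and set aside the early times at which there is no
solution. For the composite null, one must further check that a process tuned
to $\mu_0$ is still a supermartingale when $\mu<\mu_0$. This means converting
the hypothesis of \cite{SRR}, which compares rate functions, into a comparison
of moment generating functions.

We avoid these steps by conditioning on the crossing first and optimizing
afterwards. The device is a known one. Csisz\'ar~\cite{Csiszar} conditioned on
the event of interest to prove his nonasymptotic Sanov bound for convex sets,
and Balsubramani~\cite{Bal} studies martingale tails through the conditioned
law of the path. Jensen's inequality at a stopping time underlies Wald's lower
bound on the expected sample size~\cite{Wald}. Chen~\cite{Chen} uses convex
regions in the plane of time and partial sum to bound expected stopping times,
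and Collamore~\cite{Collamore} obtains large deviation asymptotics for hitting
probabilities. Our Lemma~\ref{lem:convex} is a stopped version of Csisz\'ar's
argument, and our epochs are those of \cite{SRR}. The contribution of this note
is to combine the two, with the following results.
\begin{enumerate}
\item We prove \cite[Theorem~1]{SRR} from optional stopping, Jensen's
inequality and the fact that a convex function lies above its tangents. No
equation is solved, the hypothesis on rate functions is applied as it stands,
and one argument serves both $\mu_1>\mu_0$ and $\mu_1=\mu_0$.
\item With small changes, the same proof gives the two extensions of the
theorem in \cite{SRR}, to a minimum sample size and to time-varying conditional
means.
\end{enumerate}

Section~\ref{sec:setup} defines the model and the statistic,
Section~\ref{sec:test} states the theorem and the lemma behind it, and
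Section~\ref{sec:discussion} compares the proofs. The two appendices contain
the complete argument, which uses no result of \cite{SRR}.

\section{GLR-like statistic for sub-\texorpdfstring{$\psi_M$}{psi} families}
\label{sec:setup}

We work in the setting of \cite[Section~2.1]{SRR} and list only the assumptions
that we use. Let $M$ be an open interval, and let $\Lambda$ be an interval with
$0$ in its interior. For each $\mu\in M$, let $\psi_\mu:\Lambda\to\R$ be
convex, with $\psi_\mu(0)=0$ and $\nabla\psi_\mu(0)=\mu$, where $\nabla$
denotes the derivative. The conjugate
\[
\psi_\mu^*(x):=\sup_{\lambda\in\Lambda}\{\lambda x-\psi_\mu(\lambda)\},
\qquad x\in\R,
\]
is assumed to be finite and differentiable on $M$. We write $\Pm$ for any law
under which the $X_i$ are independent, take values in $\overline M$, have mean
$\mu$, and satisfy
\begin{equation}\label{eq:mgf}
\log\Em e^{\lambda X_i}\le\psi_\mu(\lambda),\qquad\lambda\in\Lambda.
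\end{equation}
These laws form a \emph{sub-$\psi_M$ family}. Set $S_n:=X_1+\dots+X_n$ and
$\bar X_n:=S_n/n$.

Since $\psi_\mu(0)=0$ and $\psi_\mu(\lambda)\ge\lambda\mu$, the convex function
$\psi_\mu^*$ is nonnegative and vanishes at $\mu$. It is therefore
nondecreasing on $[\mu,\infty)$, and its Bregman divergence
$D_{\psi_\mu^*}(z,\mu)$ is just $\psi_\mu^*(z)$. Throughout \cite{SRR} these
divergences are required to be \emph{order-preserving}. We need one half of
that requirement:
\begin{equation}\label{eq:order}
\psi_\mu^*(z)\ge\psi_{\mu_0}^*(z)
\qquad\text{whenever }\mu\le\mu_0\le z\text{ in }M.
\end{equation}

Now fix $\mu_0\le\mu_1$ in $M$, and put $D:=\psi_{\mu_0}^*$ and
$D_1:=D(\mu_1)=D_{\psi^*_{\mu_0}}(\mu_1,\mu_0)$. For $z\in M$, let
$\ell_z(x):=D(z)+\nabla D(z)(x-z)$ be the tangent to $D$ at $z$. The LR-like
and GLR-like statistics are\footnote{The LR-like statistic is also written in
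\cite{SRR} as $\exp\{\lambda S_n-n\psi_{\mu_0}(\lambda)\}$ with
$\lambda=\nabla D(z)$. By the Fenchel--Young inequality, this is at most
$\exp\{n\ell_z(\bar X_n)\}$, with equality when $\psi_{\mu_0}$ is a closed
function. Our bounds thus apply to either form.}
\[
\LR_n(z,\mu_0):=\exp\{n\ell_z(\bar X_n)\},\qquad
\GLR_n(\mu_1,\mu_0):=1\vee\sup_{z\in M,\,z>\mu_1}\LR_n(z,\mu_0).
\]
Including $z=\mu_1$ does not change the supremum, because a differentiable
convex function has a continuous derivative. Hence
$\log\GLR_n(\mu_1,\mu_0)=G(n,S_n)$, where
\begin{equation}\label{eq:G}
G(t,y):=t\,f(y/t),\qquad f(x):=0\vee\sup_{z\in M,\,z\ge\mu_1}\ell_z(x).
\end{equation}
Three elementary properties of $f$ will be used. They are checked in
Appendix~\ref{app:facts}.

\begin{lemma}\label{lem:f}
\textup{(a)} The function $f$ is nondecreasing.
\textup{(b)} If $\mu\in M$ and $\mu\le\mu_0$, then $f\le\psi_\mu^*$ on
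$\overline M$.
\textup{(c)} If $0<a\le D_1$ and $f(x)\ge a$, then $\ell_{\mu_1}(x)\ge a$.
\end{lemma}

\section{Boundary crossing probability of the SGLR-like test}\label{sec:test}

We can now state the theorem, with the convention $\inf\emptyset=\infty$.

\begin{theorem}[{Shin, Ramdas and Rinaldo \cite[Theorem~1]{SRR}}]\label{thm:main}
Let $g:[1,\infty)\to[0,\infty)$ be nondecreasing, with $g(t)/t$ nonincreasing.
For $\eta>1$, set
\[
K_\eta:=\inf\left\{k\in\{0,1,2,\dots\}:D_1\ge g(\eta^k)/\eta^k\right\}.
\]
Then, for every sub-$\psi_M$ family satisfying \eqref{eq:order},
\[
\sup_{\mu\le\mu_0}\Pm\big(\exists n\ge1:\log\GLR_n(\mu_1,\mu_0)\ge g(n)\big)
\le
\begin{cases}
e^{-g(1)}&\text{if }D_1\ge g(1),\\[1mm]
\displaystyle\inf_{\eta>1}\sum_{k=1}^{K_\eta}e^{-g(\eta^k)/\eta}
&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The statement in \cite{SRR} also assumes that $g(t)/t\to0$, which is not needed
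for the bound. The probabilistic content of our proof is the next lemma. It
says that, on a convex set, the GLR-like statistic pays no price for
maximizing over alternatives or for being monitored over time.

\begin{lemma}\label{lem:convex}
Let $C\subset[1,\infty)\times\R$ be a convex Borel set on which $G\ge c$. Then,
for every $\mu\in M$ with $\mu\le\mu_0$,
\[
\Pm\big(\exists n\ge1:(n,S_n)\in C\big)\le e^{-c}.
\]
\end{lemma}

The reason is that the average point of entry into $C$, given entry by a fixed
time, again belongs to $C$, and a Chernoff bound holds at that single point. To
deduce Theorem~\ref{thm:main}, we cover the rejection region
$\{(t,y):G(t,y)\ge g(t)\}$ by $K_\eta$ convex sets, with
$G\ge g(\eta^k)/\eta$ on the $k$-th. Each epoch before the last one gives a
wedge, and when $K_\eta$ is finite all remaining times fit into one half-plane.
Both proofs are in Appendix~\ref{app:proofs}.

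\begin{remark}\label{rem:grid}
The epochs need not be geometric or start at $1$. Let $1\le t_0<t_1<\cdots$
tend to infinity, let $g$ satisfy the conditions of Theorem~\ref{thm:main} on
$[t_0,\infty)$, and put $K:=\inf\{k\ge0:D_1\ge g(t_k)/t_k\}$. Under the null,
the probability of a crossing at some $n\ge t_0$ is at most $e^{-g(t_0)}$ if
$K=0$, and at most $\sum_{k=1}^K\exp\{-t_{k-1}g(t_k)/t_k\}$ otherwise. Taking
$t_k=t_0\eta^k$ gives the version with a minimum sample size
\cite[Theorem~5]{SRR}. There $t_0$ is the first permitted $n$ with
$g(n)/n\le\sup_{z\in M,\,z>\mu_0}D(z)$; no earlier crossing is possible, since
this supremum bounds $f$ on $\overline M$.
\end{remark}

\begin{remark}\label{rem:process}
As in \cite[Remark~4]{SRR}, independence can be dropped if
$u\mapsto\psi_u(\lambda)$ is concave on $M$ for each $\lambda\in\Lambda$. Let
the $X_i$ be integrable, $\overline M$-valued and adapted to a filtration
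$(\mathcal F_i)$, with $\mu^i:=\mathbb E[X_i\mid\mathcal F_{i-1}]\in M$.
Suppose that, almost surely,
\[
\log\mathbb E[e^{\lambda X_i}\mid\mathcal F_{i-1}]\le\psi_{\mu^i}(\lambda)
\quad\text{and}\quad \mu^1+\dots+\mu^n\le n\mu_0
\]
for all $i$, $n$ and $\lambda\in\Lambda$. Then the bounds of
Theorem~\ref{thm:main} and Remark~\ref{rem:grid} still hold.
\end{remark}

\section{Discussion}\label{sec:discussion}

We have derived the crossing bound of \cite{SRR} from one inequality for convex
sets and one deterministic covering. Table~\ref{tab:compare} shows which steps
of the original proof have been replaced.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{tab:compare}
\begin{tabular}{p{0.19\textwidth}p{0.37\textwidth}p{0.35\textwidth}}
\toprule
Step & Proof in \cite{SRR} & Present proof\\
\midrule
Tuning & Solve for a tangent point in each epoch, after shifting the starting
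time & Take a supremum over $\lambda$ after conditioning\\
Composite null & Pass from \eqref{eq:order} to a comparison of $\psi_\mu$ with
$\psi_{\mu_0}$ & Apply \eqref{eq:order} at the average point of entry\\
Crossing event & Compare GLR, curve, line and mixture crossing times, treating
$\mu_1=\mu_0$ and $\mu_1>\mu_0$ in turn & Cover by wedges and at most one
half-plane\\
\bottomrule
\end{tabular}
\end{table}

Two limitations suggest further work. First, the longer argument of \cite{SRR}
also produces an explicit discrete mixture that stops no later than the
SGLR-like test, and this mixture is used there to tighten confidence sequences.
Our argument proves the probability bound without constructing it. Second,
although the conditioning step makes sense for vector observations, the
covering relies on the convexity of the sets $\{f\ge a\}$, which generally
fails in higher dimensions. A multivariate bound by this route would need an
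efficient covering of those sets by convex pieces.

\appendix

\section{Properties of the GLR-like statistic}\label{app:facts}

\begin{proof}[Proof of Lemma~\ref{lem:f}]
Let $z\in M$ with $z\ge\mu_1$. By convexity, $\ell_z\le D$ and
$\nabla D(z)\ge\nabla D(\mu_1)\ge\nabla D(\mu_0)=0$.

(a) Each $\ell_z$ is nondecreasing, and hence so is $f$.

(b) For $x\le\mu_0$ we have $\ell_z(x)\le\ell_z(\mu_0)\le0\le\psi_\mu^*(x)$.
For $x\in M$ with $x\ge\mu_0$, \eqref{eq:order} gives
$\ell_z(x)\le D(x)\le\psi_\mu^*(x)$. This inequality extends to a finite right
endpoint of $M$, because $\ell_z$ is continuous and $\psi_\mu^*$ is
nondecreasing on $[\mu,\infty)$. Now take the supremum over $z$.

(c) If $x\ge\mu_1$, then $\ell_{\mu_1}(x)\ge D_1\ge a$. If $x<\mu_1$, then
$\ell_z(x)\le\ell_{\mu_1}(x)$, since $\ell_z$ is no higher than $\ell_{\mu_1}$
at $\mu_1$ and is at least as steep. In that case
$0<a\le f(x)=0\vee\ell_{\mu_1}(x)$, so $\ell_{\mu_1}(x)\ge a$.
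\end{proof}

\section{Proofs of the theorem and related statements}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:thm}

Fix $\mu\le\mu_0$ and $\eta>1$, and write $t_k:=\eta^k$ and $K:=K_\eta$. If
$g(t_0)=0$, then the first case applies and the bound is $1$. So assume that
$g>0$. For $k\ge1$ and $c>0$, define
\[
a_k:=g(t_k)/t_k,\qquad c_k:=t_{k-1}a_k=g(\eta^k)/\eta,
\]
\[
C_k:=\{(t,y):t\ge t_{k-1},\ f(y/t)\ge a_k\},\qquad
H(c):=\{(t,y):t\ge1,\ t\,\ell_{\mu_1}(y/t)\ge c\}.
\]
Each of these sets is empty or is defined by two linear inequalities, possibly
strict: $f$ is nondecreasing by Lemma~\ref{lem:f}(a), and
$t\,\ell_{\mu_1}(y/t)$ is linear in $(t,y)$. By \eqref{eq:G}, we have
$G\ge c_k$ on $C_k$ and $G\ge c$ on $H(c)$. Thus, by Lemma~\ref{lem:convex},
the walk $(n,S_n)$ enters $C_k$ with probability at most $e^{-c_k}$, and enters
$H(c)$ with probability at most $e^{-c}$.

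Suppose that a crossing occurs at a time $n\ge t_0$, that is,
$nf(\bar X_n)\ge g(n)$. Lemma~\ref{lem:f}(c) with $a=c/n$ shows that
\begin{equation}\label{eq:late}
g(n)\ge c\quad\text{and}\quad nD_1\ge c
\qquad\Longrightarrow\qquad (n,S_n)\in H(c).
\end{equation}
If $K=0$, that is, if $t_0D_1\ge g(t_0)$, then \eqref{eq:late} applies with
$c=g(t_0)$, and the first bound follows. If $K\ge1$, there are two
possibilities.
\begin{itemize}
\item We have $t_{k-1}\le n<t_k$ for some $1\le k<K$. Then
$f(\bar X_n)\ge g(n)/n\ge a_k$, so $(n,S_n)\in C_k$.
\item We have $K<\infty$ and $n\ge t_{K-1}$. Then
$g(n)\ge g(t_{K-1})\ge t_{K-1}a_K=c_K$ by the two monotonicity conditions, and
$nD_1\ge t_{K-1}a_K=c_K$ by the definition of $K$. So $(n,S_n)\in H(c_K)$ by
\eqref{eq:late}.
\end{itemize}
By the union bound, the crossing probability is at most
$\sum_{k=1}^Ke^{-c_k}$. Taking the infimum over $\eta$ completes the proof.
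\qed

\subsection{Proof of Lemma~\ref{lem:convex}}\label{app:lem}

Let $\tau:=\inf\{n\ge1:(n,S_n)\in C\}$, and let $A:=\{\tau\le r\}$ for an
integer $r\ge1$. Since $r$ is arbitrary, it suffices to show that
$\Pm(A)\le e^{-c}$, and we may assume that $\Pm(A)>0$. Put
\[
m:=\Em[\tau\mid A],\qquad y:=\Em[S_\tau\mid A],
\]
which are finite because $\tau\le r$ on $A$. A convex subset of $\R^2$ contains
the mean of every integrable random vector with values in it
\cite[Theorem~1]{Chen}, so $(m,y)\in C$. (For the sets used in
Appendix~\ref{app:thm}, this is just linearity of expectation.) Also
$y/m\in\overline M$, being an average of $\bar X_\tau$ with weights
proportional to $\tau$.

For $\lambda\in\Lambda$, the process
$W_n:=\exp\{\lambda S_n-n\psi_\mu(\lambda)\}$ is a nonnegative supermartingale
with $W_0=1$, by \eqref{eq:mgf}. Optional stopping at the bounded time
$\tau\wedge r$ and Jensen's inequality give
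\begin{equation}\label{eq:jensen}
1\ge\Em W_{\tau\wedge r}\ge\Pm(A)\,\Em[W_\tau\mid A]
\ge\Pm(A)\exp\{\lambda y-m\psi_\mu(\lambda)\}.
\end{equation}
Taking the supremum over $\lambda$ and using Lemma~\ref{lem:f}(b), we conclude
that
\[
-\log\Pm(A)\ge m\,\psi_\mu^*(y/m)\ge m\,f(y/m)=G(m,y)\ge c.\tag*{\qedsymbol}
\]

\subsection{Proofs of Remarks~\ref{rem:grid} and~\ref{rem:process}}

Appendix~\ref{app:thm} uses the choice $t_k=\eta^k$ only to evaluate $g(t_0)$
and $c_k=t_{k-1}a_k$. It therefore proves Remark~\ref{rem:grid} as written.

For Remark~\ref{rem:process}, only Lemma~\ref{lem:convex} needs to be
rechecked. Define $\tau$, $A$, $m$ and $y$ as before, and use the
supermartingale $W_n:=\exp\{\lambda S_n-\sum_{i\le n}\psi_{\mu^i}(\lambda)\}$.
Let $\nu$ be the mean of the probability measure
$B\mapsto m^{-1}\mathbb E[\#\{i\le\tau:\mu^i\in B\}\mid A]$ on $M$. Then
\[
\nu=\frac1m\,\mathbb E\Big[\sum_{i\le\tau}\mu^i\,\Big|\,A\Big]\le\mu_0,
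\qquad
\mathbb E\Big[\sum_{i\le\tau}\psi_{\mu^i}(\lambda)\,\Big|\,A\Big]
\le m\,\psi_\nu(\lambda),
\]
where $\nu\in M$ and the last step is Jensen's inequality for the concave map
$u\mapsto\psi_u(\lambda)$. This map lies between two affine functions, so the
expectations exist. Hence \eqref{eq:jensen} holds with $\psi_\nu$ in place of
$\psi_\mu$. Since $\nu$ does not depend on $\lambda$, we may again take the
supremum over $\lambda$ and apply Lemma~\ref{lem:f}(b), now at $\nu$. \qed

\end{document}
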